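\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\oE}{\overline E}
\newcommand{\oU}{\overline U}
\newcommand{\ofb}{\overline{\mathfrak b}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Demazure operators and the basic affine space]
{Demazure operators and the cotangent bundle of the basic affine space}
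\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group with simply connected derived group.
Gannon and Ginzburg conjectured that the Whittaker cotangent bundle of
$G$ can be recovered from the Gelfand--Graev action on the affine
closure of $T^*(G/U)$. They stated this in two forms, one using
Demazure operators and one using Weil restriction.

We prove the first form for all such $G$. We show that the second holds
if and only if $G$ has no factor of type $G_2$, $F_4$ or $E_8$. Both
questions are also answered for arbitrary connected reductive groups.
The main tool is the classical limit of a product formula of
Bezrukavnikov, Braverman and Positselskii.
\end{abstract}
\maketitle

%--------------------------------------------------------------------
\section{Introduction}

\subsection{}
Let $G$ be a connected reductive group over an algebraically closed
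field $k$ of characteristic zero. Let $T$ be a maximal torus, $\ft$ its
Lie algebra and $W$ the Weyl group. Put $S=k[\ft]$ and
$\fc=\Spec S^W$. Let $X=\Spec R$ be an integral scheme with a
$W$-action and a dominant equivariant map to $\ft$. Usually $X$ is not
the pull-back of a scheme over $\fc$. There are two natural ways to
correct this.

a) One can enlarge $R$ to its \emph{Demazure envelope} $E$. This is the
smallest ring of rational functions on $X$ that contains $R$ and is
stable under the operators $\partial_i=\alpha_i^{-1}(1-s_i)$, where the
$\alpha_i$ are the simple roots.

b) One can replace $X$ by its \emph{invariant Weil restriction}
$\Res^WX$. A map from a $\fc$-scheme $C$ to $\Res^WX$ is a
$W$-equivariant map $C\times_\fc\ft\to X$ over $\ft$.

For $X=T^*T$ both constructions lead to the universal centralizer of
$G$, provided that $G$ has no direct factor $SO_{2n+1}$. For b) this is
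a theorem of F.~Knop \cite{Kn}. For a) it is due to T.~Gannon and
V.~Ginzburg \cite{GaG}.

\subsection{The basic affine space}
Let $U$ and $\oU$ be opposite maximal unipotent subgroups of $G$. This
paper concerns the case
$$R=k[T^*(G/U)],\qquad X=\Spec R,$$
where $W$ acts by the quasi-classical Gelfand--Graev action
\cite{GR,GK}. Let $Y=T^\psi(G/\oU)\cong G\times\fc$ be the Whittaker
cotangent bundle. V.~Ginzburg and D.~Kazhdan \cite{GK} constructed a
$W$-equivariant birational morphism $Y\times_\fc\ft\to X$. It gives an
inclusion $E\subset k[Y\times_\fc\ft]$ and a morphism
$\iota:Y\to\Res^WX$.

Conjecture 1.4.2 of \cite{GaG} predicts that if $[G,G]$ is simply
connected, then
$$E\cong k[Y\times_\fc\ft]\qquad\text{and}\qquad \Res^WX\cong Y.$$
The two assertions are stated there as equivalent. The evidence in
\cite{GaG} comes from type $A$, and from a theorem comparing the two
functors of points on affine $G$-schemes that are flat over $\fg^*$. We
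know of no later progress.

We settle both assertions, and they turn out to have different answers.
By a \emph{simple factor} of $G$ we mean a connected normal subgroup
with simple Lie algebra. A simple factor with trivial center is a
direct factor.

\begin{Thm}\label{T:one}
One has $E=k[Y\times_\fc\ft]$ if and only if no simple factor of $G$ is
isomorphic to $SO_{2n+1}$, $n\geq1$. In particular, the equality holds
whenever $[G,G]$ is simply connected.
\end{Thm}

\begin{Thm}\label{T:two}
The morphism $\iota:Y\to\Res^WX$ is an isomorphism if and only if every
simple factor of $G$ has non-trivial center. When $[G,G]$ is simply
connected, this means that $G$ has no factor of type $G_2$, $F_4$ or
$E_8$.
\end{Thm}

The next result locates the failure.

\begin{Thm}\label{T:three}
Assume that no simple factor of $G$ is isomorphic to $SO_{2n+1}$,
$n\ge1$.
\begin{enumerate}
\item The morphism $\iota$ is an open and closed embedding. Its image
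is the preimage of the regular elements under the moment map
$\Res^WX\to\fg^*$.
\item If $G$ is simple with trivial center, then the complement of $Y$
lies set-theoretically over $0\in\fc$ and contains a $G$-fixed point.
\end{enumerate}
\end{Thm}

Thus for $G_2$, $F_4$ and $E_8$ the scheme $\Res^WX$ is disconnected,
and is not isomorphic to $Y$ in any way. On the other hand, the
conjecture becomes true in all types if $\Res^WX$ is replaced by its
main component. By \cite[\S1.1]{GaG}, that component is the $W$-Hilbert
scheme of R.~Bielawski and L.~Foscolo \cite{BF}.

\subsection{Partitions of unity}
Our starting point is the paper \cite{BBP} of R.~Bezrukavnikov,
A.~Braverman and L.~Positselskii. They show that modules over the ring
of differential operators on $G/U$ are glued from $|W|$ copies of the
category of $D$-modules. To do so they pair the functions of highest
weight $\lambda$ with the Gelfand--Graev transforms of the dual
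functions. This gives an invariant operator $P_\lambda$, which they
factor into linear terms. By the Nullstellensatz, the $W$-translates of
$P_\lambda$ generate the unit ideal.

We use the classical limit of this operator,
\begin{equation}\label{E:P}
P_\lambda=\prod_{\alpha>0}\alpha^{\langle\lambda,\alpha^\vee\rangle}\in S.
\end{equation}
For $\lambda$ non-central all its translates vanish at the origin, so
the Nullstellensatz no longer helps. The longest Demazure operator takes
its place. For minuscule $\lambda$ it assembles the translates into the
identity matrix. For the short dominant root it assembles them into the
moment map, and this is still enough for Theorem~\ref{T:one}. If $G$ is
adjoint, there are no non-trivial minuscule representations, and all
such pairings vanish in the coinvariant algebra of $W$. This produces
the extra point of $\Res^WX$.

Section~\ref{S:gen} contains general facts, which are essentially in
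\cite{GaG}. Lemma~\ref{L:eigen} is a form of the description of $R$ in
\cite{GK}. The use of minuscule weights and short dominant roots as the
two basic cases is familiar from \cite{NP}.

%--------------------------------------------------------------------
\section{Demazure operators and Weil restriction}\label{S:gen}

\subsection{Demazure operators}
Let $\Delta\in S$ be the product of the positive roots. We use the
following results of \cite{D}. The operators $\partial_i$ preserve $S$
and are $S^W$-linear. Their product along a reduced expression of the
longest element $w_0$ is
\begin{equation}\label{E:d}
\partial a=\sum_{w\in W}w(a/\Delta).
\end{equation}
The $S^W$-module $S$ is free, and the form $(p,q)\mapsto\partial(pq)$
on it is perfect. Fix dual bases $\{p_j\}$ and $\{p_j^*\}$.

For an $S^W$-algebra $Q$ put $Q_\ft=Q\otimes_{S^W}S$. The group $W$ and
the operators $\partial_i$, $\partial$ act on $Q_\ft$ through the second
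factor. We have $Q_\ft^W=Q$, and
\begin{equation}\label{E:expand}
a=\sum_jp_j\,\partial(p_j^*a)\qquad\text{for all }a\in Q_\ft .
\end{equation}

\subsection{Weil restriction}\label{SS:res}
Let $R$ be a commutative $S$-algebra with a compatible $W$-action. A
$Q$-point of $Z=\Res^W(\Spec R)$ is a $W$-equivariant homomorphism of
$S$-algebras $R\to Q_\ft$. This functor is represented by an affine
$\fc$-scheme, namely the scheme of $W$-fixed points in the ordinary Weil
restriction.

\begin{Lem}\label{L:smooth}
If $\Spec R$ is smooth over $\ft$, then $Z$ is smooth over $\fc$.
\end{Lem}

\begin{proof}
Since $S$ is finite and free over $S^W$, the scheme $Z$ is of finite
type. Let $Q\to Q'$ be a square-zero extension and let
$\phi:R\to Q'_\ft$ be a point of $Z$. The lifts of $\phi$ to
homomorphisms of $S$-algebras $R\to Q_\ft$ form a non-empty affine space
over $k$. The group $W$ acts on it by affine transformations. Averaging
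over $W$ gives an equivariant lift.
\end{proof}

Now let $Y$ be an integral affine scheme, flat over $\fc$, and put
$A=k[Y]_\ft$. Let $R\subset A$ be a $W$-stable $S$-subalgebra such that
$R[\Delta^{-1}]=A[\Delta^{-1}]$. The Demazure envelope $E$ of $R$ lies
in $A$, and the inclusion $R\subset A$ defines a morphism
$\iota:Y\to Z$.

\begin{Lem}\label{L:closed}
If $E=A$, then $\iota$ is a closed embedding, and every element of its
ideal is killed by a power of $\Delta^2$.
\end{Lem}

\begin{proof}
The map $\iota^*\otimes1:k[Z]_\ft\to A$ commutes with the $\partial_i$.
Its composition with the universal point $R\to k[Z]_\ft$ is the
inclusion of $R$. So its image contains $E=A$, and $\iota^*$ is
surjective.

Suppose that $\Delta^2$ is invertible in $Q$. Then a $Q$-point of $Z$
extends uniquely to an equivariant homomorphism $A\to Q_\ft$, which is
the same thing as a $Q$-point of $Y$. Hence $\iota$ becomes an
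isomorphism after inverting $\Delta^2$.
\end{proof}

\subsection{Examples}
\subsubsection{}
For $G=SL_2$ the variety $X$ consists of pairs of vectors
$v,w\in k^2$. The map to $\ft$ is $t=\det(v,w)$, and $W$ exchanges $v$
and $w$. A $Q$-point of $Z$ has the form $v=a+tb$, $w=a-tb$, where
$a,b\in Q^2$ and $\det(a,b)=-1/2$. So $Z\cong SL_2\times\fc$.

\subsubsection{}
For $G=PGL_2$ the ring $R$ consists of the even polynomials in $v,w$.
It is generated by $t$ and three copies of the adjoint representation,
and the relations are quadratic in these generators. Sending the three
copies to zero defines a homomorphism $R\to k[t]/(t^2)$. This is a
$G$-fixed point of $Z$. We shall see that every adjoint group has such
a point.

%--------------------------------------------------------------------
\section{The cotangent bundle of the basic affine space}

\subsection{Notation}
Let $B=TU$, and let $\fb$, $\ofb$, $\fu$ be the Lie algebras of $B$,
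$T\oU$, $U$. Identify $\fg^*$ with $\fg$ by an invariant form. Choose
Chevalley generators $e_i,h_i,f_i$ and put $e=\sum e_i$. We regard
weights as linear functions on $\ft$, and on $\fb$ through the
projection $\fb\to\ft$. The stabilizer of a weight $\lambda$ in $W$ is
denoted by $W_\lambda$.

An irreducible representation is \emph{minuscule} if its weights form
one $W$-orbit. Its highest weight then satisfies
$\langle\lambda,\alpha^\vee\rangle\in\{0,1\}$ for all $\alpha>0$. If $H$
is a simple factor with non-trivial center, then $H$ acts non-trivially
in some minuscule representation of $G$. Indeed, take a character of the
center of $G$ that is non-trivial on the center of $H$, and a minimal
dominant weight restricting to it.

The \emph{small representation} of a simple factor is the one whose
highest weight $\theta$ is the short dominant root. (In the simply laced
case all roots count as short.) It is self-dual, and its non-zero weights
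are the short roots, each with multiplicity one. For positive roots
$\alpha\ne\theta$ we have $\langle\theta,\alpha^\vee\rangle\in\{0,1\}$.

\subsection{The Gelfand--Graev action}
We have
$$T^*(G/U)=G\times^U\fb,\qquad Y=G\times^{\oU}(e+\ofb).$$
By Kostant's theorem \cite{Ko}, all elements of $e+\ofb$ are regular,
and $e+\ofb\to\fc$ is a trivial $\oU$-torsor. Hence
$(g,t)\mapsto([g,e+t],t)$ identifies $G\times\ft$ with
$Y\times_\fc\ft$. Put $A=k[G\times\ft]=k[Y]_\ft$.

The birational morphism of \cite{GK} is
$$G\times\ft\to G\times^U\fb,\qquad (g,t)\mapsto[g,e+t].$$
It is an isomorphism over $\{\Delta\neq0\}$, so $R\subset A$ and
$R[\Delta^{-1}]=A[\Delta^{-1}]$. Any other $G$-equivariant morphism over
$\fg\times_\fc\ft$ differs from this one by a map $\ft\to T$, which is
constant. So the subring $R\subset A$ does not depend on normalizations.
The Gelfand--Graev action is the restriction to $R$ of the action of $W$
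on $A$; see \cite{GK} and \cite[\S1.4]{GaG}.

For a representation $V$ of $G$ put $A_V=(A\otimes V)^G$, and define
$R_V$ and $E_V$ in the same way. Evaluation at $g=1$ identifies $A_V$
with the space $V\otimes S$ of polynomial maps $\ft\to V$. The moment map
is the $W$-invariant element $x=e+t$ of $R_\fg$. We write $x_V$ for its
action on $A_V$. A direct computation gives
$\Ad(\exp(\alpha_i(t)f_i))(e+t)=e+s_it$. Therefore
\begin{equation}\label{E:si}
(s_iv)(t)=\exp(-\alpha_i(t)f_i)\,v(s_it),\qquad v\in A_V .
\end{equation}
The right action of $T$ on $G/U$ defines a grading
$R=\bigoplus_\mu R^\mu$.

\begin{Lem}\label{L:eigen}
We have $R_V^\mu=\{v\in A_V\mid x_Vv=\mu v\}$. In particular $R$ is
$W$-stable, and $wR^\mu=R^{w\mu}$.
\end{Lem}

\begin{proof}
An element of $R^\mu_V$ is a polynomial map $F:\fb\to V$ such that
\begin{equation}\label{E:semi}
F(\Ad(b)y)=\mu(b)^{-1}bF(y),\qquad b\in B .
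\end{equation}
Its image in $A_V$ is $F(e+t)$. Differentiating \eqref{E:semi} in the
direction of $y$ itself gives $yF(y)=\mu(y)F(y)$.

Conversely, let $x_Vv=\mu v$. On the open set $\{\Delta\ne0\}$ of $\fb$
define $F$ by $F(\Ad(u)(e+t))=uv(t)$ for $u\in U$. Then
$yF(y)=\mu(y)F(y)$. Hence $F(t)$ lies in the weight space $V_\mu$ for
generic $t\in\ft$, and \eqref{E:semi} follows. So the pull-back of $F$
under the map
$$B\times\ft\to\fb,\qquad(b,t)\mapsto\Ad(b)(e+t),$$
is regular. Since $e+t$ is a regular element, its $B$-orbit is dense in
$t+\fu$ for every $t$. The image of the map therefore meets each divisor
$\{\alpha=0\}$ in a dense subset, and $F$ has no poles.
\end{proof}

The morphism $G\times^B\fb\to\fg\times_\fc\ft$ is proper and birational,
and its target is normal. Hence
\begin{equation}\label{E:R0}
R^0=k[\fg]_\ft .
\end{equation}
Note also that $R^G=A^G=S$.

\subsection{The basic identities}
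For $u\in A_V$ and $u'\in A_{V^*}$ we regard $u\otimes u'$ as an
endomorphism of $A_V$. Its trace is $\langle u,u'\rangle\in S$. Let
$S_+^W\subset S^W$ be the ideal of the origin. The following theorem is
proved in \S\ref{SS:proof}. All the results of the Introduction are
derived from it.

\begin{Thm}\label{T:main}
Let $V$ be irreducible with highest weight $\lambda$, and let
$v\in R^\lambda_V$ be a constant highest weight vector.
\begin{enumerate}
\item If $V$ is minuscule, then $\partial(v\otimes v')=\Id_V$ for some
$v'\in R_{V^*}^{-\lambda}$.
\item If $V$ is the small representation of a simple factor, then
$\partial(v\otimes v')=x_V$ for some $v'\in R_{V^*}^{-\lambda}$.
\item If $V$ is not minuscule, then $\langle u,u'\rangle\in S\cdot S^W_+$
for all $u\in R_V$ and $u'\in R_{V^*}$.
\end{enumerate}
\end{Thm}

\subsection{The Demazure envelope}
Let $\oE_V\subset V$ be the space of values at $t=0$ of the elements of
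$E_V$. Since $E$ is a $G$-stable algebra, every $G$-map
$V_1\otimes V_2\to V_3$ sends $\oE_{V_1}\otimes\oE_{V_2}$ into
$\oE_{V_3}$. In particular $\fm=\oE_\fg$ is a Lie subalgebra of $\fg$,
and it preserves every $\oE_V$. We shall also use the $G$-map
$$m:V\otimes V^*\to\fg,\qquad (m(u\otimes\xi),y)=\langle yu,\xi\rangle .$$

By \eqref{E:expand}, and because $\partial$ is linear over $A^W$,
$$\partial(v\otimes v')=\sum_j\partial(p_j^*v)\otimes\partial(p_jv').$$
Each $\partial(p_j^*v)$ belongs to $E_V$. So the image of the
endomorphism $\partial(v\otimes v')$ lies in $E_V$. Setting $t=0$ in
Theorem~\ref{T:main}, we obtain
\begin{equation}\label{E:small}
\oE_V=V\ \text{ if $V$ is minuscule},\qquad
\oE_V\supset eV\ \text{ if $V$ is small}.
\end{equation}

\begin{Lem}\label{L:f}
Let $H$ be a simple factor that is not isomorphic to $SO_{2n+1}$,
$n\geq1$. Then $f_j\in\fm$ for every simple root $\alpha_j$ of $H$.
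\end{Lem}

\begin{proof}
Suppose first that $H$ has non-trivial center. Choose a minuscule $V$ on
which $H$ acts non-trivially. Then $V^*$ is minuscule too, so $\fm$
contains $m(V\otimes V^*)$. This space is the orthogonal complement of
the kernel of $\fg\to\End V$, and it contains the Lie algebra of $H$.

Now let $H$ have trivial center, and let $V$ be its small
representation. By assumption $H$ is not of type $B_n$, where $B_1=A_1$
and $B_2=C_2$.

If $H$ is simply laced, then $V$ is its Lie algebra. By \eqref{E:small},
$\fm$ contains $[e,f_i]=h_i$ for all simple roots $\alpha_i$ of $H$. For
a neighbor $i$ of $j$ in the Dynkin diagram it also contains
$[e,[f_i,f_j]]=f_j-f_i$. Being stable under the $h_i$, it contains $f_j$.

The remaining types are $G_2$, $F_4$ and $C_n$ with $n\geq3$. We number
the simple roots as in \cite{Bo}. Let $V[d]$ be the sum of the weight
spaces of height $d$. By the representation theory of the principal
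$\mathfrak{sl}_2$, the map $e:V[d-1]\to V[d]$ has maximal rank, and it
is surjective for $d\geq1$. Counting short roots gives
$$\dim V[-d]=\begin{cases}
1&\text{for }0\le d\le3\text{ in type }G_2,\\
2&\text{for }0\le d\le4\text{ in type }F_4,\\
n-1&\text{for }0\le d\le2\text{ in type }C_n.\end{cases}$$
So $\oE_V$ contains $V[d]$ for $d\ge-2$, $d\ge-3$ and $d\geq-1$
respectively.

Suppose that $\beta$ is a positive short root with
$V_{-\beta}\subset\oE_V$ and $\langle\beta,\alpha_j^\vee\rangle>0$. Then
$e_jV_{-\beta}\neq0$, and hence
$$m(V_{-\beta}\otimes V^*_{\beta-\alpha_j})=kf_j .$$
The weight $\beta-\alpha_j$ has non-negative height and $V^*\cong V$, so
$V^*_{\beta-\alpha_j}\subset\oE_{V^*}$. Thus $f_j\in\fm$. It remains to
find such a $\beta$ for each $j$.

If $\alpha_j$ is short, take $\beta=\alpha_j$. In type $G_2$ take
$\beta=\alpha_1+\alpha_2$ for $j=2$. In type $F_4$ take
$\beta=\alpha_2+\alpha_3$ for $j=2$, and
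$\beta=\alpha_1+\alpha_2+\alpha_3$ for $j=1$.

In type $C_n$, for $j=n$, take $\beta=\alpha_{n-1}+\alpha_n$. We must
check that $V_{-\beta}\subset\oE_V$. Let $u\neq0$ have weight
$-\alpha_{n-2}-\beta$. The vector $eu\in\oE_V$ is the sum of a non-zero
vector of weight $-\beta$ and a vector of weight
$-\alpha_{n-2}-\alpha_{n-1}$. The second summand lies in
$f_{n-2}V_{-\alpha_{n-1}}$, which is contained in $\oE_V$ because
$f_{n-2}\in\fm$. So the first summand lies in $\oE_V$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
Assume that no simple factor is isomorphic to $SO_{2n+1}$, and let $V$
be irreducible. The space $\oE_V$ contains a highest weight vector, and
by Lemma~\ref{L:f} it is stable under all $f_j$. Hence $\oE_V=V$.

Grade $A_V=V\otimes S$ by giving $V_\mu$ the degree
$\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle$ and the linear functions
on $\ft$ the degree $2$. These gradings come from a grading of the
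algebra $A$. The operator $x_V$ has degree $2$, so $R$ is graded by
Lemma~\ref{L:eigen}. By \eqref{E:si} the group $W$ preserves degrees, so
$E$ is graded too. The graded Nakayama lemma now gives $E_V=A_V$. Thus
$E=A$.

Conversely, let $SO_{2n+1}$ be a factor of $G$, and let $V=k^{2n+1}$ be
its standard representation. Let $z\in T$ be the element of this factor
that acts by $-1$ on all non-zero weight spaces of $V$. It is fixed by
$W$. So its action on $R$, by $\mu(z)$ on $R^\mu$, commutes with $W$ and
with $S$. It therefore extends to an automorphism of $E$.

If $E=A$, then $z$ induces an $S$-linear involution of $V\otimes S$. By
Lemma~\ref{L:eigen} this involution commutes with $e+t$ and has trace
$1-2n$. Set $t=0$. Since $e$ acts on $V$ by a single Jordan block, the
only involutions commuting with it are $\pm\Id$. Their traces are
$\pm(2n+1)$, a contradiction.
\end{proof}

\subsection{The structure of the Weil restriction}
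Put $Z=\Res^WX$. A point $\phi:R\to Q_\ft$ of $Z$ sends $k[\fg]$ into
$Q_\ft^W=Q$, and so defines an element $x_\phi\in\fg(Q)$. This is the
moment map $Z\to\fg$. By \eqref{E:R0}, the restriction of $\phi$ to
$R^0$ is $x_\phi^*\otimes1$. In particular,
\begin{equation}\label{E:commute}
\phi(\partial a)=\partial\,\phi(a)\qquad\text{for }a\in R^0 .
\end{equation}
Let $Z^\reg\subset Z$ be the preimage of the set $\fg^\reg$ of regular
elements. It contains the image of $\iota$.

\begin{proof}[Proof of Theorem~\ref{T:three}(1)]
Let $O=\{q\ne0\}$ be a principal open subset of $\fg$ contained in
$\fg^\reg$. The morphism $G\times^B\fb\to\fg$ is finite over $O$, and
$G\times^U\fb$ is a $T$-torsor over $G\times^B\fb$. So the preimage of
$O$ in $T^*(G/U)$ is affine, and equals $\Spec R[q^{-1}]$. It is smooth
over $\ft$. The preimage of $O$ in $Z$ is $\Res^W(\Spec R[q^{-1}])$.
Hence $Z^\reg$ is smooth over $\fc$ by Lemma~\ref{L:smooth}.

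By Theorem~\ref{T:one} and Lemma~\ref{L:closed}, $Y$ is closed in $Z$,
and its ideal is a torsion $S^W$-module. This ideal vanishes on the flat
$\fc$-scheme $Z^\reg$. Thus $Y=Z^\reg$.
\end{proof}

It remains to decide when $x_\phi$ is regular. Let $K\supset k$ be an
algebraically closed field, and let $\phi$ be a $K$-point of $Z$ over
$c\in\fc(K)$. We write $V_K=V\otimes K$.

\begin{Prop}\label{P:similar}
\begin{enumerate}
\item If $V$ is minuscule, then the similarity class of the operator
$x_\phi$ on $V_K$ depends only on $c$.
\item Let $V$ be small, and let $V'\subset V_K$ be the sum of the
generalized eigenspaces of $x_\phi$ with non-zero eigenvalues. Then the
similarity class of $x_\phi$ on $V'$ depends only on $c$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $\lambda$, $v$, $v'$ be as in Theorem~\ref{T:main}. Put
$$N=K_\ft^{W_\lambda}=K\otimes_{S^W}S^{W_\lambda}.$$
This algebra depends only on $c$, and it has dimension $|W/W_\lambda|$.
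If $t\in\ft(K)$ lies over $c$, then the eigenvalues of multiplication by
$\lambda$ on $N$, with multiplicities, are the $\mu(t)$ for
$\mu\in W\lambda$.

By \eqref{E:si}, $v$ is fixed by $W_\lambda$. So $\phi(v)$ lies in
$V\otimes N$, and we may view it as a linear map $\gamma:N^*\to V_K$.
The equation $x_Vv=\lambda v$ says that $\gamma$ intertwines the
transpose of multiplication by $\lambda$ with $x_\phi$.

The entries of $v\otimes v'$ lie in $R^0$. By \eqref{E:commute} and
Theorem~\ref{T:main}, the endomorphism
$\partial(\phi(v)\otimes\phi(v'))$ of $V_K$ equals $\Id$ in case (1) and
$x_\phi$ in case (2). Its image is contained in the image of $\gamma$.

In case (1) it follows that $\gamma$ is surjective. It is then
bijective, because $\dim V=|W/W_\lambda|$. In case (2) it follows that
$\gamma$ maps the part of $N^*$ on which $\lambda$ is invertible onto
$V'$. The dimension of each of these spaces is the number of
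$\mu\in W\lambda$ with $\mu(t)\neq0$. So this map is bijective too.
\end{proof}

\begin{Lem}\label{L:jordan}
Let $\fl$ be a reductive Lie algebra over $K$, and let $M$ be a
finite-dimensional faithful $[\fl,\fl]$-module. Suppose that a nilpotent
element $n\in[\fl,\fl]$ has the same Jordan type on $M$ as a regular
nilpotent element. Then $n$ is regular.
\end{Lem}

\begin{proof}
Let $h$ and $h'$ be the dominant neutral elements of
$\mathfrak{sl}_2$-triples for the orbit of $n$ and for the regular
orbit. The simple roots take the values $0,1,2$ on $h$ and the value $2$
on $h'$, and $h=h'$ only if $n$ is regular \cite[Ch.~3]{CM}. The trace
form of $M$ is positive definite on the rational span of the coroots.
The Jordan type determines $\tr_M(h^2)$, so $h'-h$ is orthogonal to
$h'+h$. The first of these elements is dominant and the second is
strictly dominant. Hence $h=h'$.
\end{proof}

\begin{Prop}\label{P:fixed}
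If $G$ is semisimple with trivial center, then $Z$ has a $G$-fixed
$k$-point $\chi$ over $0\in\fc$, and $x_\chi=0$.
\end{Prop}

\begin{proof}
Let $\chi$ be the composition of the $G$-invariant projection
$R\to R^G=S$ with the quotient map $S\to S/S\cdot S^W_+=k_\ft$. It is
$S$-linear, $W$-equivariant and $G$-invariant. We must show that
$\chi(ab)=\chi(a)\chi(b)$.

We may assume that $a$ and $b$ lie in isotypic components of $R$. If one
of them is invariant, the claim follows from $S$-linearity. Otherwise
$\chi(a)=\chi(b)=0$. The projection of $ab$ to $S$ is then a linear
combination of pairings $\langle u,u'\rangle$, where $u\in R_V$,
$u'\in R_{V^*}$ and $V$ is a non-trivial irreducible representation.
Since $G$ is adjoint, $0$ is a weight of $V$, so $V$ is not minuscule.
By Theorem~\ref{T:main}(3) we get $\chi(ab)=0$.

Finally, $\chi$ kills the linear functions on $\fg$, so $x_\chi=0$.
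\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Suppose that every simple factor has non-trivial center. Then
Theorem~\ref{T:three}(1) applies, and it is enough to show that $x_\phi$
is regular for every $K$-point $\phi$ of $Z$.

Choose a $K$-point of $Y$ over the same $c$, and let $x'$ be its
image under the moment map. This is a regular element. After conjugating
we may assume that $x_\phi=s+n$ and $x'=s+n'$ are Jordan decompositions
with the same semisimple part $s\in\ft(K)$. Then $n'$ is regular in the
centralizer $\fl$ of $s$. Let $M$ be a direct sum of minuscule
representations on which $[\fg,\fg]$ acts faithfully. By
Proposition~\ref{P:similar}(1), $n$ and $n'$ have the same Jordan type
on $M_K$. By Lemma~\ref{L:jordan}, $n$ is regular in $\fl$. Hence
$x_\phi$ is regular.

Conversely, let $H$ be a simple factor with trivial center, and write
$G=H\times G'$. Then $R$ is the tensor product of the corresponding
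algebras for $H$ and $G'$. Take the tensor product of the point $\chi$
for $H$ and any $k$-point of the Weil restriction for $G'$. Its image in
$\fg$ has zero component along $H$. So this point is not in $Z^\reg$,
and $\iota$ is not surjective.

The simply connected simple groups with trivial center are exactly
$G_2$, $F_4$ and $E_8$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:three}(2)]
The fixed point is given by Proposition~\ref{P:fixed}. Let $\phi$ be a
$K$-point over $c\neq0$, and define $s$, $n$, $n'$, $\fl$ as in the
previous proof. Then $s\neq0$. Let $V$ be the small representation. The
weights of the $\fl$-module $V'$ are the short roots $\beta$ with
$\beta(s)\neq0$.

Since $G$ is not of type $B_n$, the short roots form an irreducible root
system of full rank. The span of the weights of $V'$ is non-zero. It is
stable under the reflection in any short root $\beta$: either
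$\beta(s)\ne0$ and $\beta$ lies in the span, or $\beta(s)=0$ and the
reflection permutes these weights. So the weights of $V'$ span $\ft^*$.
Hence no coroot acts on $V'$ by zero, and $[\fl,\fl]$ acts faithfully.
By Proposition~\ref{P:similar}(2) and Lemma~\ref{L:jordan}, $x_\phi$ is
regular. Thus $\phi$ lies in $Y$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof}
Parts (1) and (2) rest on the following classical version of the product
formula of \cite{BBP}. We include a proof in our normalization.

\begin{Prop}\label{P:product}
Let $V$ be irreducible with highest weight $\lambda$, and let $v$ be a
constant highest weight vector. There is an element
$v''\in R^{-\lambda}_{V^*}$ such that $\langle v,v''\rangle=P_\lambda$,
where $P_\lambda$ is given by \eqref{E:P}.
\end{Prop}

\begin{proof}
Let $u\in R_{V^*}^{\nu}$ be a constant highest weight vector of $V^*$,
so that $\nu=-w_0\lambda$. By Lemma~\ref{L:eigen} we have
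$(e+t)\,wu=(w\nu)\,wu$ for all $w\in W$. Looking at a minimal weight
occurring in $wu$, we see that all weights occurring in $wu$ are
$\geq w\nu$.

We claim that the component of $wu$ of weight $w\nu$ is a non-zero
constant vector multiplied by
$$\prod_{\alpha>0,\ w^{-1}\alpha<0}
\alpha^{-\langle w\nu,\alpha^\vee\rangle}.$$
We argue by induction on the length of $w$. Let $s_iw$ be longer than
$w$, and put $a=\langle w\nu,\alpha_i^\vee\rangle\ge0$. The weights
$w\nu-r\alpha_i$ with $r>0$ do not occur in $wu$. The weights
$w\nu+r\alpha_i$ with $r>0$ do not occur in $V^*$. So by \eqref{E:si},
the component of $s_iwu$ of weight $s_iw\nu$ is obtained from the
component of $wu$ of weight $w\nu$ by substituting $s_it$ for $t$ and
applying $(-\alpha_i)^af_i^a/a!$. The operator $f_i^a$ is injective on
this weight space, and the claim follows.

For $w=w_0$ the product is $P_\lambda$. Pairing with $v$ picks out the
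component of weight $-\lambda$. So a suitable scalar multiple of $w_0u$
has the required property.
\end{proof}

Over the fraction field of $S$ the element $e+t$ is $U$-conjugate to
$t$. So $x_V$ is diagonalizable over this field. Its eigenvalues are the
weights $\mu$ of $V$, with multiplicities $\dim V_\mu$. Let $\Pi_\mu$ be
the spectral projectors. Since $x$ is $W$-invariant, we have
$w\Pi_\mu=\Pi_{w\mu}$.

The $\lambda$-eigenspace is spanned by $v$, and $v''$ annihilates all
other eigenspaces. Proposition~\ref{P:product} therefore gives
$$v\otimes v''=P_\lambda\Pi_\lambda .$$
Let $\Delta_\lambda$ be the product of the positive roots orthogonal to
$\lambda$, and put $v'=|W_\lambda|^{-1}\Delta_\lambda v''$. By
\eqref{E:d},
$$\partial(v\otimes v')=\frac1{|W_\lambda|}\sum_{w\in W}
w\Big(\frac{\Delta_\lambda P_\lambda}{\Delta}\Big)\Pi_{w\lambda}.$$
If $V$ is minuscule, then $\Delta_\lambda P_\lambda=\Delta$, and the
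right hand side is $\sum_\mu\Pi_\mu=\Id_V$. If $V$ is small, then
$\Delta_\lambda P_\lambda=\lambda\Delta$, and the right hand side is
$\sum_\mu\mu\,\Pi_\mu=x_V$. This proves (1) and (2).

We turn to (3). We may assume that $u\in R_V^\mu$ and
$u'\in R_{V^*}^{\mu'}$. The pairing is $\fg$-invariant, so
$(\mu+\mu')\langle u,u'\rangle=0$. Thus we may also assume that
$\mu'=-\mu$. By \eqref{E:expand} it suffices to show that
$\partial(p\langle u,u'\rangle)\in S^W_+$ for every $p\in S$. Replacing
$u$ by $pu$, we reduce to the case $p=1$.

Put $\Psi=\partial(u\otimes u')$. The entries of $u\otimes u'$ lie in
$R^0$. So by \eqref{E:R0}, $\Psi$ is a $G$-equivariant polynomial map
$\fg\to\End V$. Its trace is $\partial\langle u,u'\rangle$.

By \eqref{E:d}, the image of $\Psi$ at the generic point lies in the sum
of the eigenspaces of $x_V$ with eigenvalues in $W\mu$. This is a proper
subspace, because $V$ is not minuscule. Hence $\det\Psi$ vanishes
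identically on $\fg$. But $\Psi(0)$ commutes with $G$, so it is a scalar
by Schur's lemma. Therefore $\Psi(0)=0$, and the invariant polynomial
$\tr\Psi$ lies in $S^W_+$. This proves (3). \qed

\end{document}
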